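\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcounter{casenum}
\newcommand{\case}[1]{\medskip\noindent\refstepcounter{casenum}{\bf Case \thecasenum}\label{#1}}

\begin{document}

\title{The optimal form of Biggs' resistance inequality for distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Markowsky and Koolen proved Biggs' conjecture that the largest resistance in a distance-regular graph of valency $k\ge3$ is less than twice the smallest. We replace the factor $2$ by an explicit function of $k$, slightly smaller than $k/(k-2)$, which is attained exactly by the flag graphs of generalized hexagons. We also classify the graphs for which the ratio reaches $(k+1)/(k-1)$, and describe the possible behavior of the ratio for large $k$.
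\end{abstract}

\section{Introduction}

Our purpose is to establish the following bound.

\begin{theorem}\label{main}
Let $G$ be a distance-regular graph with valency $k\ge4$ and diameter $D$, and let $d_j$ denote the electric resistance between vertices at distance $j$. With $s=k/2$,
\begin{equation}\label{opt}
\frac{d_D}{d_1}\le 1+\frac{s^4+3s^3+5s^2+7s+9}{s^5+2s^4+2s^3+2s^2+2s+2}<\frac{k}{k-2}.
\end{equation}
Equality holds if and only if $G$ is the flag graph of a generalized hexagon of order $(s,s)$.
\end{theorem}

Such hexagons exist whenever $s$ is a prime power. Biggs \cite{biggs} conjectured that $d_D\le2d_1$ for $k\ge3$. Markowsky and Koolen \cite{mk} proved this with the constant $1+\frac{94}{101}$, which is optimal for $k=3$; a shorter proof is in \cite{km}. The strongest earlier estimates for larger $k$ that we know of are due to Koolen, Markowsky and Park \cite{kmp}. They are $d_D/d_1<1+6/k$ for $D\ge3$, and $1+4/k$ outside a few families. Surveys can be found in \cite{mark} and \cite[Section 15.2.3]{dkt}.

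We will deduce Theorem \ref{main} from a classification. Theorem \ref{class} says that $d_D/d_1<(k+1)/(k-1)$, which for $k=3$ is the conjectured factor $2$, unless $G$ is the halved $8$-cube or belongs to an explicit list of line graphs. Theorem \ref{limits} goes further for large valency. It shows that the possible limits of $k(d_D/d_1-1)$ exceeding $1$ are exactly $2,\frac32,\frac43,\ldots$

The earlier proofs estimate Biggs' potentials one at a time. Our main tool is instead a bound for $d_D$ in terms of the spectral gap, combined with the Euclidean representation of $G$. Sections 2 and 3 contain the required material on distance-regular graphs and on resistance. Section 4 proves Theorem \ref{main}, Section 5 treats large valency, and Section 6 records some consequences.

\section{Distance-regular graphs}

Our terminology is that of \cite{bcn}. Throughout, $G$ is a distance-regular graph with $n$ vertices, valency $k\ge3$ and intersection array $(b_0,\ldots,b_{D-1};c_1,\ldots,c_D)$. Thus, if $d(x,y)=i$, then $y$ has $c_i$, $a_i$ and $b_i$ neighbors at distance $i-1$, $i$ and $i+1$ from $x$. There are $k_i$ vertices at distance $i$ from any vertex. A {\it local graph} is the subgraph induced on the neighbors of a vertex. The distinct eigenvalues of the adjacency matrix $A$ are $k>\theta_1>\cdots>\theta_D$, and $\theta_j$ has multiplicity $m_j$. We abbreviate
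\[
a=a_1,\qquad \theta=\theta_1,\qquad \vartheta=\theta+1,\qquad \lambda=k-\theta,
\]
and for $D\ge2$ we define $\eta$ by $b_1=(1+\eta)\vartheta$. Then $k-1=a+b_1$ and $\lambda=a+2+\eta\vartheta$.

The $b_i$ are nonincreasing and the $c_i$ are nondecreasing. If $i+j\le D$ then $c_j\le b_i$, and if also $i\le j$ then $k_i\le k_j$. For $D\ge2$, counting common neighbors gives
\begin{equation}\label{basic}
2b_1+c_2\ge k+1,\qquad b_i+c_{i+1}\ge a+2\quad(0\le i<D).
\end{equation}
We also have $b_i+c_{i+1}\ge\lambda$, since $\theta$ is the largest eigenvalue of a symmetric tridiagonal matrix with diagonal entries $k-b_i-c_{i+1}$ \cite[p.~130]{bcn}.

We will use the following published results, in which $D\ge3$.

\begin{itemize}
\item[(F1)] If $c_i>c_{i-1}$, then $c_i\ge c_j+c_{i-j}$ for $0<j<i$ \cite[Proposition 1]{koolen}.
\item[(F2)] If $c_i>1$ and $2i-1\le D$, then $c_{2i-1}>c_i$ \cite[Theorem 1.1]{bhk}.
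\item[(F3)] If $a\ge k/2-1$, then $G$ is the line graph of a Moore graph, the flag graph of a generalized $D$-gon of order $(s,s)$, a Taylor graph, the Johnson graph $J(7,3)$ or the halved $7$-cube \cite[Theorem 16]{kp}.
\item[(F4)] Every eigenvalue of a local graph is at least $-2-\eta$. If $m_1<k$, then $-2-\eta$ is an eigenvalue of each local graph with multiplicity at least $k-m_1$, and $\theta$ is an integer or a quadratic irrational \cite[Theorems 4.4.3, 4.4.4]{bcn}.
\item[(F5)] If $\eta=0$ and $c_2\ge2$, then $G$ is a Hamming graph, a Doob graph, a locally Petersen graph on $63$ or $65$ vertices, a Johnson graph, a halved cube or the Gosset graph \cite[Theorem 4.4.11]{bcn}.
\item[(F6)] $((a+1)\theta+k)((a+1)\theta_D+k)\ge-kab_1$ \cite{jkt}.
\item[(F7)] If $k=6$ and $a=c_2=1$, then the intersection array is $(6,4,4;1,1,3)$ or $(6,4,2,1;1,1,4,6)$ \cite{hns}.
\end{itemize}

For the rest of this section let $D\ge3$. As in \cite[Section 4.4]{bcn}, project each vertex $x$ to a vector $\bar x$ in the eigenspace of $\theta$, scaled so that edges have length $1$. Then $\|\bar x-\bar y\|^2=\sigma_{d(x,y)}$ depends only on $d(x,y)$. Put $v_i=\sigma_{i+1}-\sigma_i$. The recurrence for the standard sequence of $\theta$ gives
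\begin{equation}\label{rec}
v_1=\vartheta/b_1,\qquad b_2v_2=c_2v_1+k-\lambda\sigma_2 .
\end{equation}
If $f$ and $g$ are functions on the vertices, each with sum zero, then
\begin{equation}\label{gram}
\Big\langle\sum_x f(x)\bar x,\sum_y g(y)\bar y\Big\rangle=-\frac12\sum_{x,y}f(x)g(y)\sigma_{d(x,y)} .
\end{equation}
In particular the right side is nonnegative when $f=g$.

\begin{lemma}\label{c2}
If $a\ge1$, then
\[
(2-\eta)c_2\le2\Big(2+\eta+\frac{a(a+2+\eta)}{k+\theta}\Big).
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be the number of common neighbors of $x,z,y$, averaged over all paths $x\sim z\sim y$ with $d(x,y)=2$. In \eqref{gram} let $f=g$ equal $\frac12$ on $x$ and $y$, and $-1/c_2$ on their common neighbors. Averaging over $x,y$ yields
\[
0\le1-\frac{\sigma_2}{4}-\frac{\alpha+(c_2-1-\alpha)\sigma_2}{2c_2}.
\]
As $\sigma_2=(2+\eta)/(1+\eta)$, this says $(2-\eta)c_2\le2(2+\eta+\alpha)$.

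To bound $\alpha$, fix $x\sim z$, and let $\ell$ be the average valency of the graph induced on their common neighbors. Let $B$ be the adjacency matrix of the local graph at $z$, and put $m=2+\eta$ and $q=(a+m)/k$. By (F4), $B+mI-qJ$ is positive semidefinite. The Cauchy--Schwarz inequality for the characteristic vectors of $\{x\}$ and of its neighborhood gives $a(1-q)^2\le(m-q)(\ell+m-qa)$. Since $m-q=(m-1)(k+\theta)/k>0$, this rearranges to
\[
a-1-\ell\le\frac{(m-1)qb_1}{m-q}=\frac{b_1(a+m)}{k+\theta}.
\]
Summed over the $b_1$ choices of $y$, the number of common neighbors of $x,z,y$ is $a(a-1-\ell)$. Hence $\alpha\le a(a+m)/(k+\theta)$.
\end{proof}

Suppose now that $c_2=1$. Each edge lies in a unique maximal clique, called a {\it line}, and every cycle of length $3$ or $4$ lies in a line. Put $s=a+1$ and $b_1=st$, so that lines have $s+1$ vertices and each vertex is on $t+1$ lines.

Let $x\sim u\sim y$ with $d(x,y)=2$. Exactly $b_1-b_2$ neighbors $z$ of $y$ are off the line $uy$ and at distance $2$ from $x$. For such $z$, let $z^*$ be the common neighbor of $x$ and $z$. Because short cycles lie in lines, $z^*$ is off the line $ux$, and the pair of lines $(xz^*,yz)$ determines $z$. Therefore
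\begin{equation}\label{tt}
b_1-b_2\le t^2 .
\end{equation}

\begin{lemma}\label{pent}
Suppose $c_2=1$, $s\ge2$ and $v_1\ge1$. Put $\omega=v_1+1/s$.
\begin{itemize}
\item[(i)] If $b_2<b_1$, then $v_2\le\omega$.
\item[(ii)] If $0<b_1-b_2<s^2$, then $v_2\le\sqrt\omega$.
\item[(iii)] If $b_2=b_1-1$, then $v_2\le1$.
\item[(iv)] If $b_2=b_1$ and $c_3\ge2$, then $v_2\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix an edge $uy$. Let $U$ and $Y$ be the sets of neighbors of $u$ and of $y$ off the line $uy$. Each is a disjoint union of $t$ cliques of size $s$, and all distances between $U$ and $Y$ are $2$ or $3$. Let $H$ be the $U\times Y$ zero-one matrix recording distance $3$. Its row and column sums equal $b_2$. On either set let $J'$ be the block diagonal matrix with an all-ones block for each clique, and put $N=I+v_1J'$. Given $g$ on $Y$ with sum zero, apply \eqref{gram} and the Cauchy--Schwarz inequality to $g$ and $f=N^{-1}Hg$. We obtain
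\begin{equation}\label{cs}
v_2^2\,(Hg)^TN^{-1}(Hg)\le g^TNg .
\end{equation}

We claim that $(Hg)^TN^{-1}(Hg)\ge2/\omega$ if $Hg$ is nonzero with entries in $\{0,\pm1\}$. Indeed, $N^{-1}=I-\frac{v_1}{s\omega}J'$ is nonpositive off the diagonal, so it is enough to show that the positive and negative parts of $Hg$, both nonzero, each contribute at least $1/\omega$. A block with $m\ge1$ ones contributes $m(1+(s-m)v_1)/(s\omega)\ge1/\omega$, as required.

If $b_2<b_1$, the columns of $H$ are not all equal. If two adjacent vertices of $Y$ have different columns, let $g$ be $1$ on one and $-1$ on the other. Then $g^TNg=2$, and $v_2\le\sqrt\omega$. Otherwise the columns are constant on cliques, and we let $g=\pm1/s$ on two cliques with different columns. Then $g^TNg=2\omega$, and $v_2\le\omega$. This proves (i).

If $v_2>\sqrt\omega$, the second alternative holds for every ordered edge. So whenever $x\sim u\sim y$ and $d(x,y)=2$, a line through $y$, other than $uy$, which has a second vertex at distance $2$ from $x$ lies entirely at distance $2$ from $x$. There is such a line. Its $s$ vertices $z\ne y$ give $s$ distinct lines $xz^*$, and each of these lies entirely at distance $2$ from $y$. Hence $b_1-b_2\ge s^2$, proving (ii).

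In (iii) we have $H=J-\Pi$ for a permutation matrix $\Pi$. The kernels of $J'$ and $J'\Pi$ have dimension $t(s-1)\ge st/2$ and lie in the space of vectors with sum zero. So they share a vector $g\ne0$, and \eqref{cs} gives $v_2\le1$.

In (iv) we have $H=J$ for every edge, so a path of length $3$ is a geodesic unless two consecutive edges are on one line. Take distinct geodesics $x,u,y,z$ and $x,u',y',z$. Then $u\ne u'$ and $y\ne y'$, since $c_2=1$. Also $y\not\sim y'$, as otherwise $x,u,y,y'$ would be a geodesic. Thus $d(u,y')=3$. Weights $1$ on $x,z$ and $-1$ on $u,y'$ in \eqref{gram} give $\sigma_3\le1+\sigma_2$.
\end{proof}

\section{Electric resistance on distance-regular graphs}

Every edge is given resistance $1$. The potentials of Biggs \cite{biggs} are
\begin{equation}\label{phi}
\phi_i=k\sum_{l=1}^{D-i}\frac{b_{i+1}\cdots b_{i+l-1}}{c_{i+1}\cdots c_{i+l}}\qquad(0\le i<D).
\end{equation}
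They are decreasing, and satisfy $\phi_0=n-1$, $c_i\phi_{i-1}=b_i\phi_i+k$ and $d_j=2(\phi_0+\cdots+\phi_{j-1})/(nk)$; see also \cite[Section 3]{mk}. Put
\[
\tau_i=\frac{\phi_i+\cdots+\phi_{D-1}}{\phi_{i-1}},\qquad
\rho=\tau_1=\frac{d_D}{d_1}-1,\qquad
\beta=\frac{b_1-a}{b_1+a},\qquad \nu=\frac{k+1}{n},
\]
with $\tau_i=0$ for $i\ge D$. For $i<D$ the recurrence gives
\begin{equation}\label{step}
\tau_i<\frac{c_i}{b_i}(1+\tau_{i+1}).
\end{equation}
From \cite[Theorems 3 and 4]{kmp} we take the bounds
\begin{equation}\label{kmp}
\tau_2\le1,\qquad\tau_3<9 .
\end{equation}

Let us call $G$ {\it good} if $\rho<2/(k-1)$. For $D\ge2$ this is equivalent to each of
\begin{align}
\tau_2&<\beta+\frac{2k}{(k-1)\phi_1},\label{good1}\\
\frac k2\,d_D&<1+\frac{2-\nu}{k-1}.\label{good2}
\end{align}
For $D=3$ it is also equivalent, by \eqref{phi}, to
\begin{equation}\label{good3}
c_2(k-1-2c_3)<(b_1-a)(b_2+c_3).
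\end{equation}

The next proposition comes from majorizing $1/x$ by a polynomial, a familiar device for estimating the inverse of a matrix (see \cite{bg}).

\begin{proposition}\label{poly}
Let $D\ge2$. For $0\le p\le1$ and $\mu\ge-\theta_D$,
\begin{align}
\frac k2\,d_D&\le1+\frac1{b_1}\Big(1-p^2+\frac{b_1p^2+c_2(1-p)^2}{\lambda}\Big),\label{quad}\\
\frac k2\,d_D&\le1+\frac{\lambda+\mu+a}{\lambda(k+\mu)} .\label{chord}
\end{align}
\end{proposition}

\begin{proof}
Let $d(x,y)=D$, and let $w$ be the vector equal to $1$ at $x$, $-1$ at $y$ and $0$ elsewhere. Then $d_D=w^T(kI-A)^+w$, where $^+$ denotes the pseudoinverse. Suppose that $M$ is a polynomial in $A$ with nonnegative entries, whose value at each $\theta_j$ is at least $1/(k-\theta_j)$. Then $d_D\le w^TMw\le2M_{xx}$.

Let $A_2$ be the distance-$2$ matrix, and put
\[
P=\frac pkA+\frac{1-p}{k_2}A_2,\qquad Q=\frac1kI+\frac{1-p}{kb_1}(I+A).
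\]
From $(kI-A)(I+A)=b_1A-c_2A_2$ we get $I-P=(kI-A)Q$. Hence $I=(kI-A)Q(I+P)+P^2$, and we may take $M=Q(I+P)+P^2/\lambda$. The diagonal entries of $Q(I+P)$ and $P^2$ are $\frac1k+\frac{1-p^2}{kb_1}$ and $\frac{p^2}k+\frac{(1-p)^2}{k_2}$. This proves \eqref{quad}.

By convexity, $\frac1{k-\xi}\le\frac{\lambda+\mu+\xi}{\lambda(k+\mu)}$ for $-\mu\le\xi\le\theta$. Since $\frac1{k-\xi}=\frac1k+\frac{\xi}{k^2}+\frac{\xi^2}{k^2(k-\xi)}$, we may also take
\[
M=\frac Ik+\frac A{k^2}+\frac{(\lambda+\mu)A^2+A^3}{k^2\lambda(k+\mu)} .
\]
This proves \eqref{chord}.
\end{proof}

Take $p=a/(k-1)$ and compare with \eqref{good2}. We find that $G$ is good if either of the following holds:
\begin{gather}
\frac{c_2}{\lambda}+\frac{a^2}{b_1\lambda}+\Big(1+\frac a{b_1}\Big)\nu<1,\label{testA}\\
(\theta-a)\frac{\mu+1}{k+\mu}+\nu\lambda<\lambda-a+1 .\label{testB}
\end{gather}

When $\lambda$ is very small we need a combinatorial estimate instead. The pairing used below extends one in \cite[Section 5]{kmp}, and the diameter estimates are of the kind found in \cite{bhk}.

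\begin{lemma}\label{tail}
Suppose $a\ge1$ and $D\ge3$. Then $\tau_3\le4$. If $D\le7$ or $c_3=1$, then $\tau_3\le2$.
\end{lemma}

\begin{proof}
Let $p<q\le D-1-p$. In \eqref{phi}, the first $q-p$ terms of $\phi_p$ dominate the terms of $\phi_{D+p-q}$. The remaining terms sum to $\frac{b_{p+1}\cdots b_q}{c_q\cdots c_{p+1}}\phi_q\ge\phi_q$. Thus $\phi_q+\phi_{D+p-q}\le\phi_p$. If $D\ge3p+1$, these pairs cover all indices from $p+1$ to $D-1$, so $\tau_{p+1}\le(D-1-p)/2$. If $D\le3p$, there are $\max(0,D-1-2p)$ disjoint pairs among these $D-1-p$ indices, so $\tau_{p+1}\le p$. Hence
\begin{equation}\label{pair}
\tau_i\le\max\big(i-1,(D-i)/2\big).
\end{equation}
This settles the case $D\le7$.

Let $3\le i<D$. We claim that
\[
b_i\le c_i\ \Longrightarrow\ D\le3i-2,\qquad b_i<2c_i\ \Longrightarrow\ D\le5i-4 .
\]
If $c_i=1$, either hypothesis gives $b_i=1$. Then $c_{i+1}>b_i$ by \eqref{basic}, so $D\le2i$. Let $c_i>1$. If $D\ge3i-1$, then $b_i\ge c_{2i-1}>c_i$ by (F2). If $D\ge5i-3$, then $c_{4i-3}>c_{2i-1}$ by (F2), so $c_l>c_{l-1}$ for some $l$ with $2i\le l\le4i-3$. By (F1), $b_i\ge c_l\ge2c_i$. The claim follows.

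By \eqref{pair}, $\tau_i\le i-1$ if $b_i\le c_i$, and $\tau_i\le2i-2$ if $b_i<2c_i$. Downward induction with \eqref{step} now shows that $\tau_i\le2i-2$ for all $i\ge3$. In particular $\tau_3\le4$ and $\tau_4\le6$.

Finally let $c_3=1$. If $b_3\ge4$, then $\tau_3<7/4$. If $b_3\le2$, each $i\ge3$ has $b_i\le c_i$ or $c_i/b_i=1/2$, and induction gives $\tau_i\le i-1$ for $i\ge3$. If $b_3=3$, each $i\ge3$ has $b_i\le c_i$ or $c_i/b_i\le2/3$. Induction gives $\tau_i\le i-1$ for $i\ge5$, whence $\tau_4\le10/3$ and $\tau_3<2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We prove the following more precise result. For $s\ge2$ write $P_D=s^{D-1}+2(s^{D-2}+\cdots+s+1)$, and let $\mathcal E$ consist of the graphs in this table.

\begin{center}
\begin{tabular}{lcc}
Graph & $k$ & $\rho$\\ \hline
Flag graph of a $GH(s,s)$, $s\ge2$ & $2s$ & $(1-11/P_6)/(s-1)$\\
Flag graph of a $GQ(s,s)$, $s\ge2$ & $2s$ & $(1-7/P_4)/(s-1)$\\
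Flag graph of a projective plane of order $s\ge7$ & $2s$ & $(1-5/P_3)/(s-1)$\\
Line graph of a Moore graph of valency $57$ (if any) & $112$ & $15/827$\\
Halved $8$-cube & $28$ & $143/1905$
\end{tabular}
\end{center}

\begin{theorem}\label{class}
A distance-regular graph of valency $k\ge3$ satisfies
\[
d_D<\frac{k+1}{k-1}\,d_1
\]
if and only if it does not belong to $\mathcal E$.
\end{theorem}

To deduce Theorem \ref{main}, note that the fraction in the middle of \eqref{opt} equals $(1-11/P_6)/(s-1)$. For $s\ge2$ this exceeds $2/(k-1)$, because $P_6>11(2s-1)$. It exceeds the second and third entries of the table, because $P_D/(2D-1)$ is the mean of $1,1,s,s,\ldots,s^{D-2},s^{D-2},s^{D-1}$ and so increases with $D$. It exceeds the last two entries when $s=56$ and $s=14$, respectively.

\medskip\noindent{\bf Proof of Theorem \ref{class}:} We must show that the good graphs are exactly those outside $\mathcal E$. The argument is divided into cases.

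\case{small}: $D\le2$, or $a=0$.

If $D=1$ then $\rho=0$. If $D=2$ then $\rho=1/(b_1+c_2)<2/k$ by \eqref{basic}. If $a=0$ then $\beta=1$, and \eqref{good1} follows from \eqref{kmp}.

\case{large}: $D\ge3$, $a\ge k/2-1$.

We go through the list in (F3). For a Taylor graph $c_2=b_1$, and \eqref{good3} reduces to $3b_1>k-1$, which follows from \eqref{basic}. The graph $J(7,3)$ and the halved $7$-cube have $\rho=5/34$ and $4/45$, and are good.

The line graph of a Moore graph has array $(2s,s,s-1;1,1,4)$ with $s\in\{2,6,56\}$. Here $\rho=(s+4)/(s^2+3s+4)$, and the graph is good unless $s=56$.

A flag graph has array $(2s,s,\ldots,s;1,\ldots,1,2)$, with $D\in\{3,4,6\}$ by the Feit--Higman theorem \cite[Theorem 6.5.1]{bcn}. Here $\phi_{D-1}=s$, $\phi_{i-1}=s\phi_i+2s$ and $\phi_0=sP_D$. Summing the recurrence gives $(s-1)\rho=1-(2D-1)/P_D$. So the graph is good exactly when $P_D<(2D-1)(2s-1)$, that is, when $D=3$ and $s<7$.

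\medskip
From now on $D\ge3$, $a\ge1$ and $b_1\ge a+2$. We assume that $G$ is not good, and show that it is the halved $8$-cube. We begin with three observations.

First, $\theta\ge a+1$. A ball of radius $1$ induces a graph of minimum valency $a+1$. If $D\ge4$, there are two disjoint such balls with no edges between them, and interlacing applies. If $D=3$, the failure of \eqref{good3} gives $c_3<(k-1)/2$, so $a_3>a+1$. We then replace the second ball by the set of vertices at distance $3$ from the center of the first.

Second, $\nu\le1/2$. If $D\ge4$, then $n\ge2(k+1)+k_2>3k$, and
\begin{equation}\label{nu}
\nu\le\frac{c_2}{2c_2+b_1-1}.
\end{equation}

Third, if $c_2\ge2$ then $\eta\ge0$. If $G$ has an induced quadrangle, alternating signs on it in \eqref{gram} give $\sigma_2\le2$, as required. Otherwise the local graphs are connected of diameter $2$. A connected regular graph with smallest eigenvalue above $-2$ is complete or an odd cycle \cite[Corollary 3.12.3]{bcn}. So by (F4), $\eta<0$ would make the local graphs pentagons, contrary to $b_1\ge a+2$.

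\case{gap}: $c_2\ge2$, $\eta\ge1/2$.

Here $\lambda\ge a+2+b_1/3$, so $3\lambda>k+2a$. Since $G$ has a triangle, $\theta_D\ge-k/2$ \cite[Proposition 4.4.6]{bcn}. With $\mu=k/2$, \eqref{chord} gives $\frac k2d_D\le1+\frac5{3k}$. This implies \eqref{good2} if $n\ge3k$. Hence $n<3k$, which forces $D=3$ and $c_2>b_1/2>(k-1)/4$. Therefore
\[
c_2(k-1-2c_3)\le c_2(k-1-2c_2)<ab_1/2 .
\]
On the other hand $b_1\ge\frac32\vartheta>\frac32a$, so $b_1-a>b_1/3$ and $b_2+c_3\ge\lambda>\frac32a$. Thus \eqref{good3} holds, a contradiction.

\case{Q}: $c_2\ge2$, $0\le\eta<1/2$, $5\theta>9a+16$.

We have $k+\theta=(a+2+2\theta)+\eta\vartheta$, and both $\frac{a+2}{a+2+2\theta}$ and $\frac1\vartheta$ are at most $\frac3{13}$. So Lemma \ref{c2} gives, with $\gamma=2+\frac{3a}{13}$,
\begin{equation}\label{gam}
c_2\le\frac{2(\gamma+\eta)}{2-\eta}\le\gamma+\frac23(\gamma+2)\eta .
\end{equation}
The right side is at most $\gamma(1+\frac43\eta)$, while $\lambda\ge(a+2)(1+\frac95\eta)$. We conclude that
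\begin{equation}\label{ratio}
\frac{c_2}{\lambda}\le\frac{3a+26}{13(a+2)}<1,\qquad b_1\ge\vartheta>\frac{9a+21}5 .
\end{equation}

{\bf Subcase $D=3$.} As $c_3\ge2$ and $b_2+c_3\ge\lambda$, inequality \eqref{good3} holds if $c_2/\lambda<(b_1-a)/(b_1+a-4)$. For $a\le2$ the right side is at least $1$. For $a\ge3$ it is at least $\frac{4a+21}{14a+1}$, which exceeds $\frac{3a+26}{13(a+2)}$.

{\bf Subcase $D\ge4$, $a\ge3$.} By \eqref{gam},
\[
\frac{c_2}{1+\eta}\le\max\Big(\gamma,\frac{8\gamma+4}9\Big)\le\frac{3a+28}{13}.
\]
Since $b_1-1\ge(1+\eta)\theta$, \eqref{nu} gives $\nu\le\frac{15a+140}{147a+488}$. The left side of \eqref{testA} is therefore at most
\[
\frac{3a+26}{13(a+2)}+\frac{5a^2}{(9a+21)(a+2)}+\frac{14a+21}{9a+21}\cdot\frac{15a+140}{147a+488}.
\]
This is less than $1$ exactly when $189a^3+1607a^2+1022a>15288$, which is true for $a\ge3$.

{\bf Subcase $D\ge4$, $a\le2$.} By \eqref{gam}, $c_2\le3$, and $c_2=3$ forces $\eta\ge(6-2\gamma)/5$. Together with \eqref{ratio} this gives the following lower bounds.
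\begin{center}
\begin{tabular}{c|cccc}
$(a,c_2)$ & $(1,2)$ & $(2,2)$ & $(1,3)$ & $(2,3)$\\ \hline
$b_1\ge$ & 7 & 8 & 8 & 10\\
$\lambda\ge$ & 3 & 4 & 4.8 & 5.6
\end{tabular}
\end{center}
In each column, \eqref{nu} shows that the left side of \eqref{testA} is below $0.95$. So $G$ is good in all three subcases, a contradiction.

\case{P}: $c_2\ge2$, $0\le\eta<1/2$, $5\theta\le9a+16$.

Put $e=\theta-a$, $h=a+4$, $z=e/h$ and $\delta=\eta\vartheta$. Then $1\le e\le\frac45h$, $\lambda=a+2+\delta$ and $k+1=\lambda+\vartheta$. Inequality (F6) says that $-\theta_D\le\mu$ for $\mu=k(2+\eta)/(a+2+\eta)$. As $k\ge2a+3+3\eta$,
\[
\frac{\mu+1}{k+\mu}=\frac{2+\eta+(a+2+\eta)/k}{h+2\eta}\le\frac1h\Big(\frac{13}5+\frac\delta\vartheta\Big).
\]
Suppose that $n\ge k+1+C$ for some $C>0$. The failure of \eqref{testB} then gives $\Phi_C(\delta)\ge3$, where
\[
\Phi_C(\delta)=z\Big(\frac{13}5+\frac\delta\vartheta\Big)+\lambda\min\Big(\frac12,\frac{\lambda+\vartheta}{\lambda+\vartheta+C}\Big)-\delta .
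\]
Regard this as a function of $\delta\ge0$, with $a,\theta,C$ fixed and $\lambda=a+2+\delta$. The first term has slope $z/\vartheta<1/5$. If $q$ denotes the minimum, the second has slope at most $q+q(1-q)\le3/4$. So $\Phi_C$ is decreasing.

For $C=\theta\vartheta$ we have $\Phi_C(0)\le\frac{13}5z+r(r+1)$, where $r=(a+2)/(a+1+e)$. This bound is convex in $e$. At $e=1$ it is at most $2.52$. At $e=\frac45h$ we have $r<\frac59$, and it is below $2.95$. It follows that
\begin{equation}\label{few}
n<k+1+\theta\vartheta .
\end{equation}
The trace of $(A+I)^2$ gives
\begin{equation}\label{trace}
n\ge k+1+\frac{m_1\vartheta^2}{k+1}.
\end{equation}
Since $k/(k+1)>\theta/\vartheta$, we deduce that $m_1<k$. We now use (F4), much as in \cite{bgk,kp}.

{\bf Subcase $\eta>0$.} The local graphs have eigenvalue $-2-\eta$. Hence $a\ge3$, and $\eta$ is a quadratic irrational algebraic integer. If $\eta'$ is its conjugate, then $-2-\eta'$ is a local eigenvalue of the same multiplicity. This gives $2(k-m_1)\le k-1$, so we may take $C=\vartheta^2/2$ by \eqref{trace}. It also gives $|\eta'|\le a+2\le\vartheta$, so $\delta\ge|\eta\eta'|\ge1$. At $\delta=1$ the second term of $\Phi_C$ is at most
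\[
\frac{2(h-1)(2h+e-4)}{(h+e)^2-2h-4e+1}\le\frac{2(h-2)(2h+e)}{(1-2/h)(h+e)^2}=\frac{2(2+z)}{(1+z)^2}.
\]
As $\vartheta\ge5$, we get $\Phi_C(1)\le\frac{14}5z+\frac{2(2+z)}{(1+z)^2}-1$. This convex function of $z$ equals $3$ at $z=0$ and is below $2.97$ at $z=\frac45$. Since $z>0$, we have $\Phi_C(\delta)<3$, a contradiction.

{\bf Subcase $\eta=0$.} Now (F5) applies. Hamming and Doob graphs have $m_1=k$, and the two locally Petersen graphs violate \eqref{few}. The Gosset graph and the halved $6$- and $7$-cubes fall under Case \ref{large}. For $J(v,3)$, \eqref{good3} reads $4(3v-28)<(v-6)(v+4)$, which always holds.

The graph $J(v,D)$ has $a=v-2$ and $\theta=D(v-D)-v$. The halved $v$-cube $\frac12Q_v$ has $a=2v-4$ and $\theta=\binom{v-2}2-1$. So the condition $5\theta\le9a+16$ leaves twelve graphs with $D\ge4$, for which \eqref{phi} gives the following rounded values.
\begin{center}
\begin{tabular}{lc|lc|lc}
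Graph & $(k-1)\rho$ & Graph & $(k-1)\rho$ & Graph & $(k-1)\rho$\\ \hline
$J(8,4)$ & 1.908 & $J(12,4)$ & 1.799 & $\frac12Q_8$ & 2.027\\
$J(9,4)$ & 1.900 & $J(13,4)$ & 1.765 & $\frac12Q_9$ & 1.973\\
$J(10,4)$ & 1.871 & $J(10,5)$ & 1.936 & $\frac12Q_{10}$ & 1.976\\
$J(11,4)$ & 1.835 & $J(11,5)$ & 1.853 & $\frac12Q_{11}$ & 1.862
\end{tabular}
\end{center}
Only the halved $8$-cube fails to be good.

\medskip
It remains to treat $c_2=1$. We write $a=s-1$ and $b_1=st$ as in Section 2, so that $s,t\ge2$. The two arrays in (F7) have $\rho=8/31$ and $49/176$ and are good, so $(s,t)\ne(2,2)$. Then
\begin{equation}\label{beta}
\frac1\beta=\frac{st+s-1}{st-s+1}<3,\qquad\frac1\beta\le\frac{s+1}2,\qquad\beta b_1\ge3,
\end{equation}
and $1/\beta\le\frac{4s-1}{2s+1}<2$ when $t\ge3$. The failure of \eqref{good1} gives $\tau_2>\beta$.

\case{D4}: $c_2=1$, $D\le4$.

If $D=3$, then $\tau_2=1/(b_2+c_3)\le1/3<\beta$. If $D=4$, then
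\[
\frac1{\tau_2}=\frac{(b_3+c_4)b_2+c_3c_4}{(b_3+c_4)+c_3}
\]
is a weighted mean of $b_2$ and $c_4$, with the larger weight on $b_2$. If $b_2\ge c_3$, it is at least $(b_2+c_3)/2\ge(s+1)/2\ge1/\beta$. So $b_2<c_3$, and hence $b_2\le1/\tau_2<1/\beta$. For $t=2$ this contradicts \eqref{tt}, as $2s-4\ge1/\beta$. For $t\ge3$ it gives $b_2=b_3=1$ and $c_4\ge c_3\ge s$. But then
\[
\frac1{\tau_2}\ge\frac{s^2+s+1}{2s+1}\ge\frac{4s-1}{2s+1}\ge\frac1\beta,
\]
again a contradiction.

\case{D5}: $c_2=1$, $D\ge5$.

By \eqref{step} and Lemma \ref{tail},
\begin{equation}\label{b2}
b_2<(1+\tau_3)/\beta\le5/\beta .
\end{equation}
Next we show that $\lambda<1/\beta$. Since $n\ge2(k+1)+2k_2$, we have $\nu b_1<1/2$. If $\lambda\ge1/\beta$, then \eqref{quad} with $p=1/b_1$ gives
\[
(k-1)\Big(\frac k2d_D-1\Big)\le\frac{k-1}{b_1}\Big(1+\beta\Big(1-\frac1{b_1}\Big)\Big)=2-\frac{b_1-a}{b_1^2}<2-\nu,
\]
which is \eqref{good2}. So $\lambda<1/\beta<3$. In particular $v_1\ge1$, and Lemma \ref{pent} applies.

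By \eqref{rec}, the numbers $R=b_2v_2$ and $\omega$ are given by
\[
R=k-1-(\lambda-1)\Big(1+\frac{k+1-\lambda}{b_1}\Big),\qquad\omega=\frac{k+1+t-\lambda}{b_1}.
\]
Let $R_0$ and $\omega_0$ be the values of these expressions at $\lambda=1/\beta$. Then
\[
\omega_0<1+\frac1s+\frac1t,\qquad R_0>b_1+a-\frac{5a}{b_1-a}.
\]
Thus $R_0>b_1$, except when $(s,t)=(3,2)$, where $b_1=6$ and $R_0=17/3$. For $0\le\lambda\le1/\beta$ we have $0<R<k+2$, $R'\le-5/3$ and $0>\omega'/\omega\ge-1/k$. So $R$, $R/\omega$ and $R/\sqrt\omega$ decrease with $\lambda$, and their actual values exceed those at $1/\beta$.

{\bf Subcase $b_1-b_2\ge s^2$.} By \eqref{tt}, $t\ge s$, so $R_0>b_1$. Lemma \ref{pent}(i) gives $b_2>R_0/\omega_0$. Hence $t<(t-s)(1+\frac1s+\frac1t)$, which forces $t>s^2$. Then $R_0>10.5$ and $\omega_0<1.7$, so $b_2\ge7>5/\beta$. This contradicts \eqref{b2}.

{\bf Subcase $0<b_1-b_2<s^2$.} Since $R>b_1-1$, parts (ii) and (iii) of Lemma \ref{pent} give
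\begin{equation}\label{window}
R_0/\sqrt{\omega_0}<b_2\le b_1-2 .
\end{equation}
If $t=2$ and $s\ge9$, then $b_2\ge2s-4>5/\beta$ by \eqref{tt}. If $(s,t)=(2,5)$, then \eqref{window} gives $b_2>7>5/\beta$. If $t\ge3$ and $st\ge12$, then $\omega_0<5/3$, and it gives $b_2\ge10>5/\beta$. All of these contradict \eqref{b2}. Nine pairs remain, and each violates \eqref{window}:
\begin{center}
\small
\begin{tabular}{c|ccccccccc}
$s,t$ & 3,2 & 4,2 & 5,2 & 6,2 & 7,2 & 8,2 & 2,3 & 2,4 & 3,3\\ \hline
$R_0/\sqrt{\omega_0}>$ & 4.3 & 6.4 & 8.6 & 10.9 & 13.2 & 15.5 & 4.5 & 6.3 & 7.6\\
$b_1-2$ & 4 & 6 & 8 & 10 & 12 & 14 & 4 & 6 & 7
\end{tabular}
\end{center}

{\bf Subcase $b_2=b_1$.} By \eqref{beta} and \eqref{b2}, $\tau_3>2$. Lemma \ref{tail} gives $c_3\ge2$ and $D\ge8$, and Lemma \ref{pent}(iv) gives $R\le b_1$. So $(s,t)=(3,2)$. Now $n>5k_2=270$, so $\nu<1/27$, and the failure of \eqref{testA} gives $\lambda<1.8$. But then $R>6.1>b_1$. This last contradiction completes the proof. \qed

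\section{Graphs of large valency}

By Theorem \ref{main}, $k\rho\le2+o(1)$ as $k\to\infty$. Above $1$, the possible limits form a discrete set.

\begin{theorem}\label{limits}
Suppose that $k\to\infty$ and $k(d_D/d_1-1)\to L>1$ along a sequence of distance-regular graphs. Then $L=1+1/m$ for a positive integer $m$, and every such value occurs. If $L=2$, all but finitely many of the graphs are line graphs of even valency.
\end{theorem}

\begin{proof}
By passing to subsequences we may assume that $D\ge2$, and that $c_2/k$ either tends to $0$ or is bounded away from $0$.

Suppose first that $c_2=o(k)$. By \eqref{basic}, $b_1\ge(\frac12-o(1))k$, so $k/n\to0$ and $k\phi_1/\phi_0=k/b_1+o(1)$. We claim that
\begin{equation}\label{asym}
k\rho=k/b_1+o(1).
\end{equation}
Only the upper bound for $D\ge3$ needs proof. We have $\sigma_2\le4$, and the triangle inequality gives $v_2\le1+2\sqrt{\sigma_2}\le5$. So \eqref{rec} gives $k\le5b_2+4\lambda$. If $b_2\ge k/9$, then $\tau_2<10c_2/b_2=o(1)$ by \eqref{step} and \eqref{kmp}. If $\lambda\ge k/9$, we use \eqref{quad} with $p=0$ and $\frac k2d_1=1-1/n$. Either way \eqref{asym} follows. In particular the Hamming graphs $H(m+1,q)$, with $q\to\infty$, have $L=1+1/m$.

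By \eqref{asym}, $k/(a+1)\to L/(L-1)$. A coclique of size $j$ in a local graph gives $k\ge j(a+1)-\binom j2(c_2-1)$. Applied to a fixed $j>L/(L-1)$, this shows that such cocliques have bounded size. A maximal one also satisfies $k\le j(a+1)$. Hence $L/(L-1)$ is an integer $m+1\ge2$, and eventually every maximal coclique of a local graph has size $m+1$.

If $m=1$, the complement of a local graph is eventually triangle-free and regular of valency $b_1>2k/5$. By the Andr\'asfai--Erd\H os--S\'os theorem \cite{aes} it is bipartite, and its valency forces it to be connected. So each local graph has exactly two cliques of size $k/2$, and they partition it. The cliques of size $k/2+1$ therefore partition the edges of $G$, with two through each vertex. Thus $G$ is a line graph.

Now suppose that $c_2/k$ is bounded away from $0$. By \cite{kp2}, with finitely many exceptions, either $D=2$, or $D=3$ and $G$ is bipartite or antipodal, or $D=4$ and $G$ is both. In each case $n=O(k)$. Complete multipartite graphs have $k\rho<1$, and bipartite graphs with $D=3$ have $(k-1)\rho<1$, so we may discard these. For the others, Godsil's bound \cite[Theorem 5.3.2]{bcn} says that $k\le(m_j-1)(m_j+2)/2$ whenever $\theta_j\ne-k$. As $m_j\theta_j^2\le nk$, all such eigenvalues are $o(k)$.

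If $D=2$, then $1/\rho=k-1-\theta_1-\theta_2=k+o(k)$, contrary to $L>1$. If $D=3$, the array is $(k,(r-1)c_2,1;1,c_2,k)$ with $r$ bounded, and we may take $r$ constant. Since $k-1-rc_2=\theta_1+\theta_3=o(k)$, we have $\phi_0\sim rk$, $\phi_1\to r$ and $\phi_2=1$. So $L=1+1/r$. If $D=4$, the array is $(k,k-1,k-c_2,1;1,c_2,k-1,k)$ with $k=rc_2$. Here $\phi_0\sim2rk$ and $(\phi_1,\phi_2,\phi_3)\to(2r-1,1,1)$, so $L=1+1/(2r)$. In both cases $r\ge2$, so $L\ne2$.
\end{proof}

\section{Consequences}

Theorems \ref{main} and \ref{limits} give the best constant once line graphs are removed.

\begin{corollary}
For distance-regular graphs which are not line graphs, and for those of odd valency,
\[
\frac{d_D}{d_1}\le1+\frac{3/2+o(1)}{k}\qquad(k\to\infty).
\]
The graphs $H(3,q)$ show that $3/2$ cannot be lowered.
\end{corollary}

The expected time $H_{uv}$ for a random walk to go from $u$ to $v$ is $nkd_j/2$, where $j=d(u,v)$ \cite{crrst}. Together with Matthews' bound \cite{matthews} for the cover time $Co(G)$, this sharpens the estimates in \cite{mark,mk}.

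\begin{corollary}
In a distance-regular graph of valency $k\ge3$, all resistances are less than $2/(k-2)$. For $u\ne v$,
\[
n-1\le H_{uv}<\frac{k}{k-2}(n-1),\qquad Co(G)<\frac{k}{k-2}(n-1)\sum_{i=1}^{n-1}\frac1i .
\]
Outside $\mathcal E$, the factor $\frac k{k-2}$ may be replaced by $\frac{k+1}{k-1}$.
\end{corollary}

We have not found the exact maximum of $d_D/d_1$ for every individual valency, and Theorem \ref{class} shows what stands in the way. Let $s\ge7$ be an integer other than $14$ and $56$. Then the maximum for $k=2s$ reaches $(k+1)/(k-1)$ if and only if there is a projective plane of order $s$, or a generalized quadrangle or hexagon of order $(s,s)$. Whether these exist when $s$ is not a prime power is a well-known open problem.

\end{document}
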